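\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,xcolor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defin}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\BST}{\mathrm{BST}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cRSK}{\mathrm{RSK}^{\circ}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\pr}{pr}
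\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\height}{ht}
\numberwithin{equation}{section}

\title[A cyclic RSK correspondence]{A cyclic RSK correspondence and cyclic sieving for tableaux of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson, Pfannerer, Rubey and Uhlin proved by a counting argument that
pairs of standard Young tableaux of any given shape admit a cyclic action whose
sieving polynomial is the square of the fake degree. They left open the
construction of such an action, and of a rotation invariant statistic on
permutations equidistributed with the Robinson--Schensted shape.

We construct both. Following the eigenlines of explicit commuting operators along
an explicit path, we obtain a variant of the RSK correspondence whose shape is
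unchanged when the rows and columns of the matrix are rotated. The induced action
on pairs of tableaux exhibits cyclic sieving. On standard tableaux of rectangular
shape it is promotion, and for every shape the fixed points of its powers are
labelled by pairs of border strip tableaux. The construction also covers
semistandard tableaux, skew shapes, and single tableaux of stretched shape.
\end{abstract}

\maketitle

\section{Introduction}

For a partition $\lambda$ of $n$, let $\SYT(\lambda)$ be its set of standard Young
tableaux and let $f^\lambda(q)=\sum_{T\in\SYT(\lambda)}q^{\maj(T)}$ be its
\defin{fake degree}. Suppose that a generator $\tau$ of the cyclic group of order
$k$ acts on a finite set $X$. Following V.~Reiner, D.~Stanton and
D.~White~\cite{RSW}, the triple $(X,\tau,f(q))$ exhibits the \defin{cyclic sieving
phenomenon} if $\tau^h$ has exactly $f(e^{2\pi\ii h/k})$ fixed points for all $h$.

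B.~Rhoades~\cite{Rhoades} showed that for rectangular $\lambda$, promotion on
$\SYT(\lambda)$ exhibits cyclic sieving with $f^\lambda(q)$, up to a power of $q$.
For other shapes the order of promotion need not divide $n$, and $f^\lambda(q)$
may be negative at an $n$-th root of unity. Nevertheless, P.~Alexandersson,
S.~Pfannerer, M.~Rubey and J.~Uhlin~\cite{APRU} proved that for every $\lambda$
there is an action $\tau$ of the cyclic group of order $n$ for which
\begin{equation}\label{eq:triple}
\bigl(\SYT(\lambda)\times\SYT(\lambda),\ \tau,\ f^\lambda(q)^2\bigr)
\end{equation}
exhibits cyclic sieving. They deduced that some statistic on the symmetric group
$\Sym_n$ is invariant under conjugation by the long cycle and equidistributed with
the Robinson--Schensted shape. Their proof estimates numbers of border strip
tableaux to show that the prospective orbit counts are nonnegative, and it
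produces neither the action nor the statistic. The search for $\tau$ motivated
S.~Pfannerer's refinement of the Murnaghan--Nakayama rule by
descents~\cite{Pfannerer}, and the action is still listed as unknown
in~\cite{Pfannerer26}.

Our main result, Theorem~\ref{thm:main}, constructs the action and the statistic.
We define a bijection $\cRSK$ from square matrices of nonnegative integers to
pairs of semistandard tableaux of equal shape, such that rotating the rows and
columns of a matrix does not change the shape. The action $\tau$ is rotation,
transported by $\cRSK$. Theorem~\ref{thm:skew} extends the construction to skew
shapes, and to the actions on single tableaux of stretched shape whose existence
was proved in~\cite{APRU} and by S.-Y.~Lee and Y.-T.~Oh~\cite{LeeOh}. None of these
existence theorems is used in our proofs.

The starting point is a description of the classical RSK correspondence due to
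A.~Brochier, I.~Gordon and N.~White~\cite{BGW}, which builds on work of
I.~Halacheva, J.~Kamnitzer, L.~Rybnikov and A.~Weekes~\cite{HKRW}. One attaches a
real number to each row and each column, and follows the eigenlines of a
commutative algebra from a limit where they are indexed by matrices to a limit
where they are indexed by pairs of tableaux. We place the numbers at the vertices
of two regular polygons of opposite orientation. Rotation then permutes the
eigenlines, and its trace counts the fixed ones.

The commuting operators that we use are those of E.~Mukhin, V.~Tarasov and
A.~Varchenko~\cite{MTVcentre,MTVsym}. Partitioning a reflection group by
continuation of this kind is the idea behind the Calogero--Moser cells of
C.~Bonnaf\'e and R.~Rouquier~\cite{BR}, and C.~Bonnaf\'e~\cite{Bonnafe} related
squared character values to fixed points on Calogero--Moser spaces. For
rectangles, K.~Purbhoo~\cite{Purbhoo} proved Rhoades' theorem by rotating the roots
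of a Wronskian.

The bijection $\cRSK$ involves no choices, but it is defined by analytic
continuation and is not an insertion algorithm. Remark~\ref{rem:obstructions} shows
that for semistandard tableaux no composition of the classical piecewise-linear
operations can serve as $\tau$. Whether our action on standard tableaux has a
purely combinatorial description remains open. We also do not treat the odd
Cartesian powers considered in~\cite{APRU}, beyond the shapes covered by
Proposition~\ref{prop:skew}.

Section~\ref{sec:definitions} defines $\cRSK$ and states the results.
Section~\ref{sec:algebra} studies the commuting operators, and
Section~\ref{sec:rotation} proves cyclic sieving. Border strips and skew shapes are
treated in Section~\ref{sec:strips}, and promotion in Section~\ref{sec:promotion}.

\section{Definitions and main theorem}\label{sec:definitions}

We follow R.~Stanley~\cite{Stanley} for tableaux and symmetric functions. The set
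of semistandard tableaux of a straight or skew shape $\theta$ with entries in
$[m]=\{1,\dots,m\}$ is $\SSYT(\theta,m)$. A \defin{border strip} is a connected skew
shape without a $2\times2$ square, and its \defin{height} is one less than its
number of rows. A \defin{border strip tableau} $B\in\BST(\lambda,k)$ is a chain
$\emptyset=\nu_0\subset\dots\subset\nu_d=\lambda$ whose steps are border strips of
size $k$. The sum of their heights is $\height(B)$. \defin{Promotion} $\pr$ removes
the entry $1$ of a standard tableau of size $n$, slides the hole outwards by jeu de
taquin, decreases all entries by one and fills the hole with $n$.

We write $S^\theta$ for the Specht module, $\chi^\theta$ for its character, and $c$
for the long cycle $i\mapsto i+1$. For $|\theta|=n$, a theorem of
T.~Springer~\cite[Proposition~4.5]{Springer}, extended to skew shapes
in~\cite{APRU}, states that
\begin{equation}\label{eq:springer}
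\chi^\theta(c^h)=f^\theta(e^{2\pi\ii h/n}).
\end{equation}

Fix $n\ge1$ and finite sets $I$ and $J$. A \defin{matrix} will be an $I\times J$
matrix $M$ of nonnegative integers with sum $n$. Its \defin{weight} $(\alpha,\beta)$
consists of its row sums and its column sums. The monomials
$x^M=\prod x_{ij}^{M_{ij}}$ form a basis of the space $R$ of homogeneous complex
polynomials of degree $n$ in the variables $x_{ij}$. Let $\pi_{\alpha,\beta}$ be the
coordinate projection onto the span $R_{\alpha,\beta}$ of the monomials of weight
$(\alpha,\beta)$. Under $\GL(\C^I)\times\GL(\C^J)$ we have the Cauchy decomposition
into Schur modules
\begin{equation}\label{eq:cauchy}
R=\bigoplus_{\lambda\vdash n}W_\lambda(\C^I)\otimes W_\lambda(\C^J).
\end{equation}

\begin{definition}
Let $\eps\ne0$, and let $a\in\C^I$ and $b\in\C^J$ each have distinct coordinates.
For $u,v\in\C$ define an operator on $R$ by
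\begin{equation}\label{eq:Phi}
\Phi(u,v)\prod_{p=1}^n x_{i_pj_p}\coloneqq
\sum_{\sigma\in\Sym_n}\ \prod_{\sigma(p)=p}
\bigl(1+\eps(u-a_{i_p})(v-b_{j_p})\bigr)\prod_{p=1}^n x_{i_{\sigma(p)}j_p}.
\end{equation}
The \defin{Bethe algebra} $\A=\A(\eps,a,b)$ is generated by all $\Phi(u,v)$ and all
$\pi_{\alpha,\beta}$. We call the point $(\eps,a,b)$ \defin{simple} if some element
of $\A$ has pairwise distinct eigenvalues.
\end{definition}

We will see that $\A$ is commutative. At a simple point, $R$ is therefore the
direct sum of the common \defin{eigenlines} of $\A$. As $\eps\to\infty$, these tend
to the lines $\C x^M$.

For the rest of this section let $I=J=[m]$ with $m\ge2$, and put
$\zeta=e^{2\pi\ii/m}$. The module $W_\lambda(\C^m)$ has its Gelfand--Tsetlin basis
$v_T$, indexed by $T\in\SSYT(\lambda,m)$. The line $\C v_T$ is characterised by the
property that for every $r$ it lies in the $\GL_r$-isotypic component indexed by the
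shape of the entries $\le r$ of $T$.

\begin{definition}\label{def:RSK}
For $z\in\C$ put $a_i=1+z+\dots+z^{i-1}$ and $b_i=\overline{a_i}$. Given $\rho>1$ and
$\eta,\delta>0$, consider the following path.
\begin{enumerate}[(1)]
\item Keep $z=\zeta$ and let $\eps=r(1+\ii\eta)$, with $r$ decreasing from $\infty$
to $\delta$.
\item Keep $\eps$ fixed, move $z$ clockwise along the unit circle from $\zeta$ to
$1$, and then along the real axis from $1$ to $\rho$.
\end{enumerate}
Continue the eigenline $\C x^M$ along this path and call the result $L_M$. The
\defin{cyclic RSK correspondence} is given by
\[
\cRSK(M)=(P,Q)\qquad\text{if}\qquad
\lim_{\rho\to\infty}\ \lim_{\eta\to0}\ \lim_{\delta\to0}L_M=\C\,v_P\otimes v_Q.
\]
\end{definition}

In step (1) the $a_i$ form a regular polygon. Step (2) opens the polygon into a
straight line and then spreads the points apart.

The \defin{rotation} of a matrix is $(\rot M)_{ij}=M_{i+1,j+1}$, with indices modulo
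$m$. If $m=n$, we identify $w\in\Sym_n$ with the matrix of the monomial
$x^w=\prod_jx_{w(j),j}$. Then $\rot w=c^{-1}wc$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item The map $\cRSK$ is a well-defined bijection from the $m\times m$ matrices with
sum $n$ to $\bigsqcup_{\lambda\vdash n}\SSYT(\lambda,m)^2$. The contents of $P$ and
$Q$ are the row sums and the column sums of $M$.
\item The shape of $\cRSK(M)$ is invariant under rotation. Hence
$\tau\coloneqq\cRSK\circ\rot\circ(\cRSK)^{-1}$ acts on $\SSYT(\lambda,m)^2$, and for
$m=n$ on $\SYT(\lambda)^2$.
\item For the cyclic group of order $m$, the triple
\[
\bigl(\SSYT(\lambda,m)^2,\ \tau,\ s_\lambda(1,q,\dots,q^{m-1})^2\bigr)
\]
exhibits cyclic sieving. For $m=n$, so does the triple \eqref{eq:triple}.
\item For $m=n=kd$, the labelling of Definition~\ref{def:strips} is a bijection from
the fixed points of $\tau^d$ on $\SYT(\lambda)^2$ to $\BST(\lambda,k)^2$.
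\item If $m=n$ and $\lambda$ is a rectangle, then $\tau(P,Q)=(\pr P,\pr Q)$ for all
$P,Q\in\SYT(\lambda)$.
\end{enumerate}
\end{theorem}

In particular, the shape of $\cRSK(w)$ is a rotation invariant statistic on $\Sym_n$
that takes the value $\lambda$ exactly $|\SYT(\lambda)|^2$ times.

Adding small polygons at the centre of the given one leads to two further families
of actions. For $\theta=\lambda/\mu$ we write $k\theta=k\lambda/k\mu$, where all
parts are multiplied by $k$.

\begin{theorem}\label{thm:skew}
Let $\theta$ be a skew shape and let $k\ge2$ divide $m$. With the actions $\tau$
constructed in Section~\ref{sec:strips}, the following triples exhibit cyclic
sieving.
\begin{enumerate}[(i)]
\item For the cyclic group of order $m$:
$\bigl(\SSYT(\theta,m)^2,\tau,s_\theta(1,q,\dots,q^{m-1})^2\bigr)$, and, if
$m=|\theta|$, also $\bigl(\SYT(\theta)^2,\tau,f^\theta(q)^2\bigr)$.
\item For the cyclic group of order $k$:
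$\bigl(\SSYT(k\theta,m),\tau,s_{k\theta}(1,q,\dots,q^{m-1})\bigr)$, and, if
$m=|k\theta|$, also $\bigl(\SYT(k\theta),\tau,f^{k\theta}(q)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $m=n=3$. In step (1) we may translate the points so that
$a_i=\zeta^i/(\zeta-1)$. By \eqref{eq:D} below, the restriction of $\A$ to the span
of the permutations contains the operator $\sum_ia_iD_i$, which is
\[
w\longmapsto\frac{\eps}{3}\sum_j\zeta^{w(j)-j}\,w+\bigl((12)+(13)+(23)\bigr)w.
\]
Its characteristic polynomial is $y^3(y^3-9y-\eps^3)$. As $\eps\to0$, the eigenvalue
of an eigenline tends to $3$, $0$ or $-3$ according as its shape is $3$, $21$ or
$111$. The transpositions have eigenvalue $0$ throughout, and $c^h$ follows the root
of the cubic that is asymptotic to $\zeta^h\eps$. For small $\eta$ the root of the
identity tends to $3$. No root is real, because $\eps^3$ is not. So the root of $c^2$
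stays in the lower half plane and ends near $-\eps^3/9$. The shapes are therefore
\[
\begin{array}{c|c|c|c}
\text{shape}&3&21&111\\\hline
\text{permutations}&123&213,\ 132,\ 321,\ 312&231
\end{array}
\]
On $\SYT(21)^2$ the action $\tau$ has one fixed point and one orbit of size three,
in agreement with $f^{21}(\zeta)^2=(\zeta+\zeta^2)^2=1$.
\end{example}

\begin{remark}\label{rem:obstructions}
There are three properties that no actions with the sieving polynomials of
Theorem~\ref{thm:main}(iii) can have for all shapes.

They cannot act on the two tableaux separately: $\SYT(21)$ has two elements, so such
an action of the group of order three would be trivial.

They cannot preserve the numbers of descents of both tableaux: only one tableau of
shape $222$ has two descents, but $f^{222}(e^{2\pi\ii/6})=0$.

For $m\ge3$ they cannot commute with doubling all entries of the Gelfand--Tsetlin
patterns. Indeed, $h_j(1,\zeta,\dots,\zeta^{m-1})$ is $1$ if $m\mid j$ and $0$
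otherwise. By the Jacobi--Trudi identity, $\tau$ has one fixed point of shape
$(m-1,1)$ and none of shape $(2m-2,2)$. This excludes all compositions of classical
RSK, Bender--Knuth involutions, promotion and evacuation, since these commute with
doubling.
\end{remark}

The proof proceeds as follows. We first show that when $\eps$ is small and the
points lie on different scales, $\A$ contains idempotents close to isotypic
projections. These attach labels to the eigenlines. A symmetry of the points permutes
the eigenlines and acts trivially on those it fixes, so the number of fixed matrices
with a given label is a character value. We then apply this to three configurations
of points.

\section{The Bethe algebra}\label{sec:algebra}

Here $I$ and $J$ are arbitrary again. Norms refer to the Hermitian product for which
the monomials are orthonormal.

\begin{proposition}
The algebra $\A(\eps,a,b)$ is commutative.
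\end{proposition}
\begin{proof}
Let $\mathsf H$ be the rational Cherednik algebra of $\Sym_n$ in the form used
in~\cite{MTVcentre}. Multiplication identifies it with
$\C[X_1,\dots,X_n]\otimes\C\Sym_n\otimes\C[Y_1,\dots,Y_n]$, and conjugation by
$\Sym_n$ permutes the $X_p$ and the $Y_p$. By \cite[Theorem~2.5]{MTVcentre}, the
elements
\[
Z(u,v)=\sum_{\sigma\in\Sym_n}\sgn(\sigma)
\prod_{\sigma(p)=p}\bigl(1-(u-X_p)(v-Y_p)\bigr)\,\sigma
\]
are central, where each product is expanded with all $X$'s to the left of all $Y$'s.

Fix a weight $(\alpha,\beta)$ and maps $i\colon[n]\to I$ and $j\colon[n]\to J$ with
fibres of sizes $\alpha$ and $\beta$. The centre acts on the quotient of $\mathsf H$
by the subspace
$\sum_p(X_p-a_{i(p)})\mathsf H+\sum_p\mathsf H(Y_p+\eps b_{j(p)})$. This quotient has
basis $\Sym_n$, and in it
\[
Z(u,-\eps v)\,w=\sum_\sigma\sgn(\sigma)\prod_{\sigma(p)=p}
\bigl(1+\eps(u-a_{i(p)})(v-b_{j(w^{-1}(p))})\bigr)\,\sigma w.
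\]
The map $w\mapsto\sgn(w)\prod_px_{i(p),j(w^{-1}(p))}$ is a surjection onto
$R_{\alpha,\beta}$ that intertwines $Z(u,-\eps v)$ with $\Phi(u,v)$. So the operators
$\Phi(u,v)$ preserve each weight space and commute on it.
\end{proof}

The algebra $\A$ is spanned by the products of at most $(\dim R)^2$ factors, each a
coefficient of $\Phi(u,v)$ or a weight projection. A point is not simple precisely
when the discriminant of the characteristic polynomial vanishes on every linear
combination of these products. This is an algebraic condition on $(\eps,a,b)$. Near
a simple point, one fixed combination has distinct eigenvalues, so the eigenlines
form a covering space over the simple points.

Adding a constant to all $a_i$, or to all $b_j$, does not change $\A$. A
\defin{symmetry} of $(a,b)$ is a pair $g$ of permutations of $I$ and $J$ such that
$a_{g(i)}=\xi^{-1}a_i$ and $b_{g(j)}=\xi b_j$ for some $\xi\neq0$ and all $i,j$. It
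acts unitarily on $R$ by $x_{ij}\mapsto x_{g(i)g(j)}$, and \eqref{eq:Phi} gives
\begin{equation}\label{eq:symmetry}
g\,\Phi(u,v)\,g^{-1}=\Phi(\xi^{-1}u,\xi v),\qquad\text{so that}\qquad g\A g^{-1}=\A.
\end{equation}

\begin{lemma}\label{lem:infinity}
For fixed $(a,b)$, the point $(\eps,a,b)$ is simple for all but finitely many $\eps$.
The covering by eigenlines extends continuously to the points $(\infty,a,b)$, with
the lines $\C x^M$ as fibre.
\end{lemma}
\begin{proof}
Take $u$ different from all $a_i$ and $v$ different from all $b_j$. Let $\Psi\in\A$
act on $R_{\alpha,\beta}$ as
\[
\eps\left(\frac{\Phi(u,v)}
{\eps^n\prod_i(u-a_i)^{\alpha_i}\prod_j(v-b_j)^{\beta_j}}-1\right).
\]
This is a polynomial in $1/\eps$ whose coefficients are continuous in $(a,b)$. A
permutation other than the identity has at most $n-2$ fixed points. Therefore the
constant term of $\Psi$ is diagonal, and its eigenvalue on $x^M$ is
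\[
\sum_{i,j}\frac{M_{ij}}{(u-a_i)(v-b_j)}.
\]
These rational functions of $(u,v)$ are pairwise distinct, so we may choose $(u,v)$
at which their values are distinct. Then $\Psi$ has distinct eigenvalues near
$(\infty,a,b)$, and its discriminant is a nonzero polynomial in $1/\eps$.
\end{proof}

For $K\subseteq I$ and $t\in\C$ define an operator on $R$ by
\[
C_K(t)\prod_{p=1}^nx_{i_pj_p}\coloneqq
\sum_\sigma(1+t)^{\fix(\sigma)}\prod_{p=1}^nx_{i_{\sigma(p)}j_p}.
\]
Here $\sigma$ runs over the permutations of the set $\{p:i_p\in K\}$, extended by the
identity, and $\fix(\sigma)$ counts the fixed points in that set. Subsets of $J$ give
analogous operators.

\begin{lemma}\label{lem:central}
There are pairwise distinct polynomials $\varphi_\nu(t)$, one for each partition
$\nu$, such that $C_K(t)$ acts as $\varphi_\nu(t)$ on the $\nu$-isotypic component of
$R$ for $\GL(\C^K)$.
\end{lemma}
\begin{proof}
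The operator only involves the variables $x_{ij}$ with $i\in K$. On polynomials of
degree $N$ in these variables it is induced by the action of the central element
$\sum_{\sigma\in\Sym_N}(1+t)^{\fix(\sigma)}\sigma$ on $(\C^K)^{\otimes N}$. By
Schur--Weyl duality we may take for $\varphi_\nu(t)$ the scalar by which this element
acts on $S^\nu$. It is monic of degree $N=|\nu|$. The coefficient of $t^{N-h}$ in the
central element is the sum of all elements of $\Sym_Y$, summed over the $h$-subsets
$Y$ of $[N]$. These coefficients generate the centre of $\C\Sym_N$, by
\cite[Proposition~2.1]{MTVsym} twisted with the sign character. So they separate the
partitions of $N$.
\end{proof}

To treat several paths at once we need some terminology. A \defin{route} is a
continuous semialgebraic map $(\rho,s)\mapsto(a,b)$, defined for large $\rho$ and
$s\in[0,1]$, such that $a$ and $b$ each have distinct coordinates. Given
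$(\rho,\eta,\delta)$, its \defin{path} first moves $\eps$ along the ray from $\infty$
to $\delta(1+\ii\eta)$ at $s=0$, and then moves $s$ from $0$ to $1$.

A statement holds \defin{eventually} if there is a $\rho_0$ with the following
property. For every compact interval $U\subset[\rho_0,\infty)$ there is an
$\eta_0>0$, and for every compact interval $V\subset(0,\eta_0]$ there is a
$\delta_0>0$, such that the statement holds on the box
$U\times V\times(0,\delta_0]$. Finitely many statements that hold eventually do so
simultaneously. Any two such boxes are linked by a chain of overlapping ones: first
decrease $\delta$, then decrease $\eta$, and then change $\rho$. Hence a function that
is constant on each box has a single eventual value.

Let $S=\{1\}$ or $S=[0,1]$. We call $K\subseteq I$ \defin{inner on $S$} if there is a
real number $\kappa$ such that, as $\rho\to\infty$ and uniformly for $s\in S$,
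\[
|a_i|/\rho^\kappa\to0\quad\text{for }i\in K,\qquad
|a_i|/\rho^\kappa\to\infty\quad\text{for }i\notin K.
\]
Inner subsets of $J$ are defined using $b$. Fix chains $K_1\subset K_2\subset\cdots$
in $I$ and $K'_1\subset K'_2\subset\cdots$ in $J$ whose members are inner on $S$. The
isotypic projections for all the groups $\GL(\C^{K_r})$ and $\GL(\C^{K'_r})$ commute.
A \defin{label} $\omega$ assigns a partition to each member of the two chains, and
$e_\omega$ is the product of the corresponding projections. We only consider labels
with $e_\omega\ne0$.

We use two facts about idempotents $e,e'$ with $\|e-e'\|<1$. They have the same
rank, since each is injective on the image of the other. If they commute, they are
equal, since then $(e-e')^3=e-e'$.

\begin{lemma}\label{lem:labels}
Let $\eps=\delta(1+\ii\eta)$. Eventually, for all $s\in S$, the algebra $\A$ contains
a unique idempotent $\tilde e_\omega$ with $\|\tilde e_\omega-e_\omega\|<1/2$. These
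idempotents sum to $1$ and annihilate each other. They are continuous in
$(\rho,s,\eps)$, extend continuously to $\eps=0$, and are eventually as close to the
$e_\omega$ as we wish.
\end{lemma}
\begin{proof}
Choose $t\ne0$ such that the numbers $\varphi_\nu(t)$ with $|\nu|\le n$ are distinct.
Let $K\subseteq I$ be inner with exponent $\kappa$, and put $u=\rho^\kappa$ and
$v=t/(\eps u)$. The factors in \eqref{eq:Phi} become
\[
1+t(1-a_i/u)-\eps(u-a_i)b_j.
\]
Let $\Theta_K\in\A$ act on $R_{\alpha,\beta}$ as $\Phi(u,v)$ divided by
$\prod_{i\notin K}(-ta_i/u)^{\alpha_i}$. It is a polynomial in $\eps$ with
coefficients continuous in $(\rho,s)$. Set $\eps=0$ and let $\rho\to\infty$. The
coefficient of $\sigma$ tends to zero unless $\sigma$ fixes every $p$ with
$i_p\notin K$. The remaining terms tend to those of $C_K(t)$, uniformly on $S$. Thus
$\Theta_K$ is eventually as close to $C_K(t)$ as we wish. The same holds for inner
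subsets of $J$, because replacing $\sigma$ by $\sigma^{-1}$ in \eqref{eq:Phi}
exchanges the roles of rows and columns.

By Lemma~\ref{lem:central}, the eigenspaces of a generic linear combination $G$ of
the $C_K(t)$, taken over the members of both chains, are the images of the
$e_\omega$. Let $\tilde G\in\A$ be the same combination of the $\Theta_K$. Surround
the eigenvalues of $G$ by small disjoint discs, and let $\tilde e_\omega$ be the
spectral projection of $\tilde G$ for the disc belonging to $\omega$. It is a
polynomial in $\tilde G$ and depends continuously on $\tilde G$, which gives all
claims but uniqueness. That follows from the commutativity of $\A$.
\end{proof}

At a simple point each eigenline lies in the image of exactly one $\tilde e_\omega$,
and we call $\omega$ its label. By uniqueness, the idempotents for subchains are sums
of the $\tilde e_\omega$. So passing to subchains simply forgets part of the label.

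\section{Rotating the eigenlines}\label{sec:rotation}

We keep the route, the set $S$ and the chains of the previous section.

\begin{proposition}\label{prop:path}
Eventually the path consists of simple points. The label at $s\in S$ of the
continuation of $\C x^M$ is eventually independent of $\rho,\eta,\delta$ and $s$. The
number of matrices of weight $(\alpha,\beta)$ and label $\omega$ is
$\dim e_\omega R_{\alpha,\beta}$.
\end{proposition}
\begin{proof}
The set of $(\rho,s,\eps)$ that give a point which is not simple is semialgebraic. By
Lemma~\ref{lem:infinity} its fibres over $(\rho,s)$ are finite. So it has real
dimension at most two, and its part with $s=0$ has dimension at most one. It follows
that the triples $(\rho,\eta,\delta)$ whose path meets it form a semialgebraic set of
dimension at most two. Such a set lies in the zero set of a nonzero polynomial, which
we write as
\[
\delta^h\bigl(\eta^l\,(p_0(\rho)+\eta\,p_1(\rho,\eta))
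+\delta\,p_2(\rho,\eta,\delta)\bigr),\qquad p_0\ne0.
\]
Taking $\rho_0$ beyond the real zeros of $p_0$ shows that this polynomial is
eventually nonzero.

On a box where the path is simple and Lemma~\ref{lem:labels} applies, both the
continued eigenline and the $\tilde e_\omega$ are continuous in all parameters. So
the label is constant there. Finally, continuation preserves the weight. Hence the
number of matrices in question is the rank of $\tilde e_\omega\pi_{\alpha,\beta}$,
which equals the rank of $e_\omega\pi_{\alpha,\beta}$.
\end{proof}

All our fixed point counts come from the next statement.

\begin{proposition}\label{prop:trace}
Let $s_0\in S$. Suppose that $g$ is a symmetry of $(a,b)$ for all $s\le s_0$, and
that it preserves every member of the two chains. Then $M$ and $gM$ have the same
label. If $g$ fixes the weight $(\alpha,\beta)$, then the number of matrices of this
weight and of label $\omega$ with $gM=M$ is the trace of $g$ on
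$e_\omega R_{\alpha,\beta}$.
\end{proposition}
\begin{proof}
Let $L_M$ denote the continuation of $\C x^M$ along the path, up to $s=s_0$. By
\eqref{eq:symmetry}, $gL_M$ is a continuous family of eigenlines. It starts at
$\C x^{gM}$, so $gL_M=L_{gM}$. If $gM=M$, then $g$ acts on $L_M$ by a root of unity
that varies continuously and is $1$ at $\eps=\infty$. So $g$ acts trivially on $L_M$.

At $s_0$, the idempotent $g\tilde e_\omega g^{-1}$ lies in $\A$ and has distance less
than $1/2$ from $ge_\omega g^{-1}=e_\omega$. Hence $g$ commutes with
$\tilde e_\omega$, which proves the first claim. The image of
$\tilde e_\omega\pi_{\alpha,\beta}$ is the direct sum of the $L_M$ with the given
weight and label, so the trace of $g$ on it counts the fixed matrices. On every
eigenspace of $g$, the idempotents $\tilde e_\omega\pi_{\alpha,\beta}$ and
$e_\omega\pi_{\alpha,\beta}$ have distance less than $1$, and thus the same rank.
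Therefore $g$ has the same trace on their images.
\end{proof}

Weights that are moved by $g$ contribute neither fixed matrices nor trace. So the
formula remains true when summed over any $g$-stable set of weights.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)--(iii)]
After a translation, the path of Definition~\ref{def:RSK} belongs to the route
\begin{equation}\label{eq:route}
a_i=1+z+\dots+z^{i-1}-\frac1{1-\zeta},\qquad b_i=\overline{a_i},
\end{equation}
where $z=z(\rho,s)$ is a semialgebraic parametrisation of the arc followed by the
segment. The $a_i$ are distinct, because $z$ is never a root of unity of order
strictly between $1$ and $m$.

At $s=1$ the number $|a_i|$ has order of magnitude $\rho^{i-1}$. So the sets
$[1]\subset\dots\subset[m]$ are inner on $\{1\}$, both as sets of rows and as sets of
columns. A label is then a pair $(P,Q)$ of semistandard tableaux of equal shape, and
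$e_{(P,Q)}$ has image $\C\,v_P\otimes v_Q$. By Proposition~\ref{prop:path} each label
belongs to exactly one matrix $M$, whose weight is given by the contents of $P$ and
$Q$. The line $L_M$ is the image of $\tilde e_{(P,Q)}$. By Lemma~\ref{lem:labels} its
iterated limit exists and is $\C\,v_P\otimes v_Q$. This proves (i).

The set $[m]$ is inner on $[0,1]$, and its partition in the label is the shape
$\lambda$. At $s=0$ we have $a_i=\zeta^i/(\zeta-1)$, so the map
$\rot\colon x_{ij}\mapsto x_{i-1,j-1}$ and its powers are symmetries.
Proposition~\ref{prop:trace} with $s_0=0$ gives (ii). It also shows that the number
of fixed points of $\tau^h$ on $\SSYT(\lambda,m)^2$ is the trace of $\rot^h$ on
$W_\lambda(\C^m)\otimes W_\lambda(\C^m)$. The cyclic shift of $\C^m$ has eigenvalues
$1,\zeta,\dots,\zeta^{m-1}$, so this trace is
$s_\lambda(1,\zeta^h,\dots,\zeta^{h(m-1)})^2$. For $m=n$, the subspace of weight
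$(1^n,1^n)$ is $S^\lambda\otimes S^\lambda$. The trace on it is
$\chi^\lambda(c^h)^2=f^\lambda(\zeta^h)^2$ by \eqref{eq:springer}.
\end{proof}

\section{Border strips and skew shapes}\label{sec:strips}

To describe the fixed points, we pull the polygon apart without breaking its
$k$-fold symmetry.

\begin{definition}\label{def:strips}
Let $m=n=kd$, and for $r\in[d]$ let $O_r=\{i\in[n]:i\equiv r\bmod d\}$. Use the route
\[
a_i=(1+s\rho)^r\frac{\zeta^i}{\zeta-1}\quad(i\in O_r),\qquad b_i=\overline{a_i}.
\]
The sets $K_r=K'_r=O_1\cup\dots\cup O_r$ are inner on $\{1\}$. To $(P,Q)=\cRSK(w)$ we
assign the label of $w$ for these chains. It is a pair of chains of partitions
$(\nu_r)$ and $(\nu'_r)$ with $|\nu_r|=|\nu'_r|=kr$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
This route agrees with \eqref{eq:route} at $s=0$, and $[n]$ is inner on $[0,1]$ for
both. Hence $\nu_d=\nu'_d$ is the shape of $\cRSK(w)$. The map $g=\rot^d$ is a
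symmetry for every $s$ and acts on each $O_r$ as a $k$-cycle. By the branching rule,
the subspace of weight $(1^n,1^n)$ in the image of $e_\omega$ is
\[
\bigotimes_{r=1}^dS^{\nu_r/\nu_{r-1}}\otimes\bigotimes_{r=1}^dS^{\nu'_r/\nu'_{r-1}},
\]
and $g$ acts on each factor as a $k$-cycle. By the Murnaghan--Nakayama rule
\cite[Section~7.17]{Stanley}, the trace of a $k$-cycle on $S^\theta$ with
$|\theta|=k$ is $(-1)^{\height(\theta)}$ if $\theta$ is a border strip, and $0$
otherwise. Now apply Proposition~\ref{prop:trace} with $s_0=1$. No fixed permutation
has label $\omega$ unless $\omega$ is a pair $(B,B')$ of border strip tableaux. In
that case their number is $(-1)^{\height(B)+\height(B')}$, which must be $1$ as it is
a cardinality.
\end{proof}

\begin{remark}
The last step shows that the heights of all tableaux in $\BST(\lambda,k)$ have the
same parity. This is the theorem of G.~James and A.~Kerber
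\cite[Theorem~2.7.27]{JK} that makes the Murnaghan--Nakayama rule cancellation free
at $(k^d)$. The permutations fixed by $\rot^d$ form the wreath product
$\Z/k\wr\Sym_d$, so Definition~\ref{def:strips} also gives a bijection with the same
source and target as the rim hook correspondence of D.~Stanton and
D.~White~\cite{SW}. We do not claim that the two agree.
\end{remark}

For skew shapes we fill the inner partition with strips whose Specht modules are
one-dimensional. A \defin{bar tableau} is a border strip tableau in which every strip
lies in a single row or a single column. The next lemma uses boundary words in the
manner of J.~Conway and J.~Lagarias~\cite{CL}.

\begin{lemma}\label{lem:bars}
Let $k\ge2$. Every skew shape has a translate $\lambda/\mu$ such that
$\BST(\mu,k)$ contains a bar tableau.
\end{lemma}
\begin{proof}
A word in the letters $\mathsf N$ and $\mathsf E$ determines a partition: each
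$\mathsf N$ gives a row whose length is the number of preceding $\mathsf E$'s.
Replacing $\mathsf E\mathsf N^k$ by $\mathsf N^k\mathsf E$ removes a vertical bar,
and replacing $\mathsf E^k\mathsf N$ by $\mathsf N\mathsf E^k$ removes a horizontal
bar.

Let $\mathsf w$ and $\mathsf w'$ be the inner and outer boundary paths of the skew
shape, between opposite corners of its bounding rectangle. Obtain $\mathsf w^*$ by
reversing $\mathsf w$ and replacing each letter by $k-1$ copies of itself. Let $\mu$
and $\lambda$ be the partitions of $\mathsf w^*\mathsf w$ and
$\mathsf w^*\mathsf w'$. Then $\lambda/\mu$ is a translate of the given shape. If
$\mathsf w=\mathsf x\mathsf w_1$ with a letter $\mathsf x$, then
$\mathsf w^*\mathsf w=\mathsf w_1^*\mathsf x^k\mathsf w_1$. By removing bars we move
$\mathsf x^k$ to the front if $\mathsf x=\mathsf N$, and to the end if
$\mathsf x=\mathsf E$. This leaves the partition of $\mathsf w_1^*\mathsf w_1$, and
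we continue until the partition is empty.
\end{proof}

Now let $k\ge2$ divide $m$ and put $\xi=\zeta^{m/k}$. Let $\mu,\mu'\subseteq\lambda$
and $n=|\lambda|$. Suppose that $F\in\BST(\mu,k)$ and $F'\in\BST(\mu',k)$ are bar
tableaux with $d$ and $d'$ strips. Put
\[
I=[m]\sqcup([d]\times\Z/k),\qquad J=[m]\sqcup([d']\times\Z/k).
\]
On $[m]$ we use the route \eqref{eq:route}, and on the auxiliary indices we set
\[
a_{(r,h)}=\rho^{r-d-1}\xi^h,\qquad b_{(r,h)}=\rho^{r-d'-1}\xi^{-h}.
\]
Let $g$ act by $i\mapsto i-m/k$ on $[m]$ and by $(r,h)\mapsto(r,h-1)$. It is a
symmetry at $s=0$.

We check that the points \eqref{eq:route} are bounded away from $0$. For real $z\ge1$
their real parts are at least $1/2$. For $z=e^{\ii\vartheta}$ with
$0<\vartheta\le2\pi/m$, the points $1+z+\dots+z^{i-1}$ lie on the circle through $0$
and $1$ with centre $1/(1-z)=\frac12+\frac\ii2\cot\frac\vartheta2$. The point
$1/(1-\zeta)$ lies on the segment from this centre to $1/2$, hence strictly inside
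the circle. Compactness of the closed arc gives a uniform bound.

So for large $\rho$ we have a route. The sets $[r]\times\Z/k$, together with $I$ and
$J$, form two chains that are inner on $[0,1]$. Let $X$ be the set of matrices whose
auxiliary rows and columns all have sum $1$ and whose label is
$(F,\lambda;F',\lambda)$. By Proposition~\ref{prop:trace}, $g$ permutes $X$. The
subspace of $R$ with these weights and this label is
\begin{equation}\label{eq:skewspace}
E\otimes W_{\lambda/\mu}(\C^m)\otimes W_{\lambda/\mu'}(\C^m),
\end{equation}
where $E$ is the tensor product of the Specht modules of all bars. The space $E$ is
one-dimensional, and $g$ acts on it by $(-1)^{\height(F)+\height(F')}$.

On $\{1\}$ we refine both chains by adding $1,2,\dots,m$ to the auxiliary indices one
at a time. The refined labels split \eqref{eq:skewspace} into lines indexed by pairs
of semistandard tableaux. By Proposition~\ref{prop:path} they give a bijection
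\[
X\longrightarrow\SSYT(\lambda/\mu,m)\times\SSYT(\lambda/\mu',m)
\]
that sends weights to contents. We define $\tau$ to be $g$, transported by this
bijection.

\begin{proposition}\label{prop:skew}
Suppose that $\height(F)\equiv\height(F')\pmod2$. Then, for the cyclic group of order
$k$, the action $\tau$ exhibits cyclic sieving with the polynomial
\[
s_{\lambda/\mu}(1,q,\dots,q^{m-1})\,s_{\lambda/\mu'}(1,q,\dots,q^{m-1}).
\]
If each of the two shapes has size $m$ or is empty, then the restriction of $\tau$ to
standard tableaux exhibits cyclic sieving with
$f^{\lambda/\mu}(q)f^{\lambda/\mu'}(q)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:trace}, the number of fixed points of $\tau^h$ is the trace
of $g^h$ on \eqref{eq:skewspace}. Now $g$ acts trivially on $E$, and on $\C^m$ it has
eigenvalues $1,\xi,\dots,\xi^{m-1}$. This gives the first claim. The weight space
belonging to standard tableaux is $E\otimes S^{\lambda/\mu}\otimes S^{\lambda/\mu'}$,
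so the second claim follows from \eqref{eq:springer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
For (i), take $k=m$. Let $\lambda/\mu$ and $F$ be the translate of $\theta$ and the
bar tableau produced in the proof of Lemma~\ref{lem:bars}, and put $\mu'=\mu$ and
$F'=F$. For (ii), write $k\theta=\lambda/\mu$ with all parts divisible by $k$, and put
$\mu'=\lambda$. Let $F$ and $F'$ fill $\mu$ and $\lambda$ with horizontal bars, row
by row. In both cases Proposition~\ref{prop:skew} applies.
\end{proof}

\section{Promotion}\label{sec:promotion}

Let $m=n$ and let $\lambda\vdash n$ be a rectangle. We may assume $n\ge3$. Writing
$(i\,l)$ for a transposition, the \defin{Gaudin operators} on $S^\lambda$ are
\[
H_i(a)=\sum_{l\ne i}\frac{(i\,l)}{a_i-a_l}.
\]
They commute, and for distinct real $a_i$ they are diagonalisable with simple joint
spectrum \cite[Theorems~4.3(iii) and~4.4]{MTVsym}.

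Recall that the Jucys--Murphy element $\sum_{l<i}(l\,i)$ acts on $v_T$ by the content
of the cell of $T$ containing $i$, see~\cite{OV}. As $\lambda$ has only one corner,
$\sum_{l\ne n}(l\,n)$ acts on $S^\lambda$ as a scalar $\gamma$, and so do its
conjugates. It follows that
\[
H_i(1/a_1,\dots,1/a_n)=\gamma a_i-a_i^2H_i(a).
\]
Hence the joint eigenlines are unchanged by M\"obius transformations of $a$. They are
therefore defined whenever $a_1,\dots,a_n$ lie in this cyclic order on a circle of the
Riemann sphere. Such a configuration has a unique normal form
$0=a_1<1=a_2<a_3<\dots<a_n=2$, and the normal forms make up a convex set. If the
$a_i$ are positive and all ratios $a_{i+1}/a_i$ are large, then the $a_iH_i(a)$ are
close to the Jucys--Murphy elements. So we can index the eigenlines as $\ell_T(a)$,
continuously in $a$, such that $\ell_T(a)$ is close to $\C v_T$ in this region.

The following lemma is known in other forms, see \cite{Purbhoo,Speyer,White}. We
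include a proof to fix the direction of promotion.

\begin{lemma}\label{lem:promotion}
We have $c^{-1}\ell_T(a_1,\dots,a_n)=\ell_{\pr T}(a_2,\dots,a_n,a_1)$.
\end{lemma}
\begin{proof}
Since $c^{-1}H_i(a)c=H_{i-1}(a_2,\dots,a_n,a_1)$, the left hand side is an eigenline
for the shifted configuration. Its index is independent of $a$ by continuity. To
compute it, put $a_l=N^l$ for $l\ge2$, with $N$ large. Move $a_1$ from $N$ through
$0$ to $-\infty$, and from $+\infty$ down to $N^{n+1}$. This preserves the cyclic
order.

While $|a_1|\le N^{3/2}$, the operators $a_iH_i$ are close to the Jucys--Murphy
elements. While $|a_1|\ge N^{n+1/2}$, they are close to those for the order
$2<\dots<n<1$. Suppose that $N^{j-1/2}\le-a_1\le N^{j+1/2}$ with $2\le j\le n$, and
put $y=a_1/(a_1-a_j)\in(0,1)$. Up to errors $O(N^{-1/2})$,
\begin{equation}\label{eq:pencil}
a_1H_1=\sum_{1<l<j}(1\,l)+y\,(1\,j),\qquad
a_jH_j=\sum_{1<l<j}(j\,l)+(1-y)\,(1\,j),
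\end{equation}
and the other $a_iH_i$ are the Jucys--Murphy elements for the order
$2<\dots<j-1<1<j<\dots<n$. As $y$ goes from $0$ to $1$, these commuting operators
pass from the Jucys--Murphy elements for this order to those for the order with $1$
and $j$ exchanged.

The eigenvalues of the operators with $i\ne1,j$ determine the cells of all letters
but $1$ and $j$. If the remaining two cells are adjacent, the joint eigenspace is a
line, and the letters $1$ and $j$ exchange cells. Otherwise it is a plane. In Young's
orthogonal form, the first operator in \eqref{eq:pencil} is then a diagonal matrix
with two distinct contents as entries, plus $y$ times a real symmetric matrix with
nonzero off-diagonal entries. Its eigenvalues are real and distinct for all
$y\in[0,1]$, and at $y=1$ they are again the two contents. So the letter $1$ keeps its
cell.

In particular the limiting operators have simple joint spectrum throughout, so for
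large $N$ the line $\ell_T(a)$ follows their eigenline. Letting $j=2,\dots,n$, the
letter $1$ performs a jeu de taquin slide through $T$. Finally, $c^{-1}$ replaces $1$
by $n$ and decreases the other letters. The resulting line is close to
$\C v_{\pr T}$, and the shifted configuration is $(N^2,\dots,N^{n+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(v)]
We work in the span $\bigoplus_\nu S^\nu\otimes S^\nu$ of the permutations. Expanding
the product in \eqref{eq:Phi} gives
\[
\Phi(u,v)\,x^w=\sum_{Y\subseteq[n]}\eps^{n-|Y|}
\prod_{l\notin Y}(u-a_l)(v-b_{w^{-1}(l)})\sum_{\sigma\in\Sym_Y}x^{\sigma w}.
\]
Put $u=a_i$, take the coefficient of $v^{n-2}$, and divide by
$\eps^{n-2}\prod_{l\ne i}(a_i-a_l)$. Only $Y=\{i\}$ and $Y=\{i,l\}$ contribute. Up to
an additive scalar we obtain the first of the operators
\begin{equation}\label{eq:D}
D_ix^w=\bigl(\eps b_{w^{-1}(i)}+H_i(a)\otimes1\bigr)x^w,\qquad
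D'_jx^w=\bigl(\eps a_{w(j)}+1\otimes H_j(b)\bigr)x^w.
\end{equation}
The second arises by exchanging rows and columns. So both are restrictions of
elements of $\A$.

Use the route \eqref{eq:route} with a large fixed $\rho$, and let $\tilde e_\lambda$
be the idempotent for the shape $\lambda$. At $\eps=0$, the operators $\Theta_I$ and
$\Theta_J$ from Lemma~\ref{lem:labels} act on our space through the group algebra of
$\Sym_n\times\Sym_n$. There $\tilde e_\lambda$ commutes with $e_\lambda$, and hence
equals it. Thus, as $\delta\to0$, the image of $\tilde e_\lambda$ tends to
$S^\lambda\otimes S^\lambda$, and $D_i$ and $D'_j$ tend to $H_i(a)\otimes1$ and
$1\otimes H_j(b)$, uniformly in $s$.

For every $s$, the points $a_i$ lie in cyclic order on a circle or a line, and so do
the $b_j$. So the limiting operators have simple joint spectrum on
$S^\lambda\otimes S^\lambda$. Consequently, for $w$ of shape $\lambda$, the
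continuation of $\C x^w$ tends uniformly in $s$ to $\ell_P(a)\otimes\ell_Q(b)$, for
some pair $(P,Q)$ independent of $s$. Taking $s=1$ shows that $(P,Q)=\cRSK(w)$.

At $s=0$, the map $\rot=c^{-1}\otimes c^{-1}$ carries the eigenline of $w$ to that of
$\rot w$. Here the cyclic shifts of $a$ and $b$ are $\zeta a$ and $\zeta^{-1}b$, which
have the same eigenlines as $a$ and $b$. By Lemma~\ref{lem:promotion}, $\rot$ maps
$\ell_P(a)\otimes\ell_Q(b)$ to $\ell_{\pr P}(a)\otimes\ell_{\pr Q}(b)$. Therefore
$\cRSK(\rot w)=(\pr P,\pr Q)$.
\end{proof}

\end{document}
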